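# Counting square-tiled surfaces in the hyperelliptic components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the number of square-tiled surfaces in the hyperelliptic components of strata of Abelian differentials, in all genera and all areas, through a single theta function. We determine the contribution of the surfaces with $k$ cylinders to the Masur–Veech volume for every $k$. A random such surface of large genus $g$ has about $(1-4/\pi^2)g$ cylinders, with Gaussian fluctuations.

## 1. Introduction

Square-tiled surfaces are the integer points of the strata of Abelian differentials, and their growth rate is the Masur–Veech volume [Zor]. The generating series for a whole stratum is a quasimodular form [BO, EO1], and so are the series for its even and odd parts [EOP]. These results give algorithms, to be run one stratum at a time. They do not separate the hyperelliptic components of Kontsevich and Zorich [KZ] from the others. The finer problem of counting by the number of cylinders was taken up in [DGZZ1, Yak]. A conjecture in [DGZZ2] predicts logarithmically many cylinders in large genus, but it excludes the hyperelliptic components.

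In this paper we solve the counting problem for all hyperelliptic components. We obtain the exact count, its refinement by cylinders, and the large genus limit law.

We first fix some notation, with details in Definition 2.1. Put
$$\mathcal H_{2g-1}=\mathcal H^{\rm hyp}(2g-2),\qquad \mathcal H_{2g}=\mathcal H^{\rm hyp}(g-1,g-1),$$
so that $\mathcal H_n$ has dimension $n+1$. Summing over the square-tiled surfaces in $\mathcal H_n$, let
$$N_n(q)=\sum_M \frac{q^{\operatorname{area}(M)}}{|\operatorname{Aut}M|}.\tag{1.1}$$
Define
$$\Theta(z)=(e^{z/2}-e^{-z/2})\prod_{j\ge1}\frac{(1-q^je^z)(1-q^je^{-z})}{(1-q^j)^2},\qquad \mathsf P(z)=-\frac{d^2}{dz^2}\log\Theta(z).$$
Up to an additive constant, $\mathsf P$ is the Weierstrass $\wp$-function.

**Theorem 1.2.** *In the local coordinate $t=e^{z/2}\Theta(z)$ at $z=0$,*
$$\mathsf P(z)=\frac1{t^2}+\frac1t+\sum_{n\ge1}n\,N_n(q)\,t^n .$$
*Consequently, for every $n\ge1$,*
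$$N_n(q)=\frac1{n^2}\operatorname*{Res}_{z=0}\frac{\mathsf P'(z)\,e^{-nz/2}}{\Theta(z)^n}\,dz .$$

Let $\mathcal N_{n,k}(D)$ be the number, weighted as in (1.1), of square-tiled surfaces in $\mathcal H_n$ with $k$ horizontal cylinders and area at most $D$. Their contribution to the volume is
$$c_{n,k}=2(n+1)\lim_{D\to\infty}D^{-n-1}\mathcal N_{n,k}(D).\tag{1.3}$$

**Theorem 1.4.** *For $1\le k\le n/2+1$,*
$$c_{n,k}=\frac{2}{n(n+2)\,n!}\binom{n/2+1}{k}\frac1{\pi i}\int_{\operatorname{Re}\xi=1/2}\Big(\frac{\pi^2}{\sin^2\pi\xi}-\frac1{\xi^2}\Big)^k\xi^{2k-n-2}\,d\xi ,$$
*and $c_{n,k}=0$ for larger $k$.*

Corollary 5.6 evaluates this integral in zeta values.

Let $K$ be the number of horizontal cylinders of a surface, and $K_H$ the number of those of height $H$. Their joint distribution on the surfaces of area at most $D$ converges as $D\to\infty$. We call the limit their law on a *random square-tiled surface* in $\mathcal H_n$. Set
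$$\alpha=1-\frac4{\pi^2}\approx0.5947,\qquad \beta=\frac4{\pi^2}-\frac{16}{\pi^4}-\frac{128}{\pi^6}\approx0.1079 .$$

**Theorem 1.5.** *Let $n=2g-1$ or $n=2g$, and let $g\to\infty$.*

(i) *Uniformly for integers $k=\alpha g+\theta\sqrt g$ with $\theta$ bounded,*
$$\operatorname{Prob}(K=k)\sim\frac{e^{-\theta^2/2\beta}}{\sqrt{2\pi\beta g}} .$$
*In particular, $(K-\alpha g)/\sqrt{\beta g}$ converges in law to a standard Gaussian.*

(ii) *For each $H\ge1$, the ratio $K_H/g$ converges in probability to*
$$\frac4{\pi^2}\Big(\frac1{(2H-1)^2}+\frac1{(2H+1)^2}\Big).$$

Two lines of earlier work are closest to these theorems. The first concerns exact counts. Formulas in genus two are given in [EMS, Shr], and hyperelliptic covers of small degree are counted in [NV, Appendix C]. The theory of pillowcase covers [EO2] gives an algorithm, and quasimodularity of level two, for quadratic differentials. The quotient of one of our surfaces by its involution is a flat sphere in which all cone angles but one equal $\pi$. Kazakov, Staudacher and Wynter [KSW] solved a related lattice model of such spheres in terms of elliptic functions, using large $N$ character expansions.

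The second line concerns volumes. The total volume $\sum_kc_{n,k}$ was found by Athreya, Eskin and Zorich [AEZ], and we recover their formula by direct counting. The numbers $c_{n,1}$ were computed by Delecroix, Goujard, Zograf and Zorich [DGZZ1]. Yakovlev [Yak] found all the $k$-cylinder contributions for the whole stratum $\mathcal H(2g-2)$, in which the hyperelliptic component is negligible for large $g$. To our knowledge, no closed formula valid in all genera was known for $N_n$, or for $c_{n,k}$ with general $k$.

Our proofs use Lindsey's encoding of hyperelliptic surfaces by half-trees [Lin]. The main point is that, for arbitrary weights on the cylinders, the recursion for these trees is a Wiener–Hopf factorization. We solve it by taking logarithms, as in the fluctuation theory of random walks [Fel, Ch. XVIII]. For the weights in (1.1), the factorization is the addition formula for $\wp$.

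Section 2 reduces the problem to half-trees, and Section 3 counts these with arbitrary weights. Theorems 1.2, 1.4 and 1.5 are proved in Sections 4, 5 and 6.

**Conventions.** Zeros are not labelled. Labelling them, as in [AEZ, DGZZ1], doubles all counts and volumes for even $n$. Vertical lines are oriented upwards. We write $[t^n]f$ for a coefficient of $f$, and $(x;q)=\prod_{j\ge0}(1-xq^j)$. In the proofs $t$ is a formal variable, and identities involving it are read coefficient by coefficient.

## 2. Results of Kontsevich, Zorich and Lindsey

In this section we recall the hyperelliptic components and the description of their cylinder decompositions. We include a proof of the latter, because we need the exact automorphism weights.

**Definition 2.1.** (i) A point of $\mathcal H_n$ is a compact connected Riemann surface $M$ with a holomorphic form $\omega\ne0$ and a finite set $\Sigma$ containing the zeros of $\omega$, such that:

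- there is a holomorphic involution $\iota$ with $\iota^*\omega=-\omega$ and $M/\iota\cong\mathbb P^1$;
- $\Sigma$ is a single $\iota$-orbit;
- the cone angles at $\Sigma$ add up to $2\pi n$.

The group $\operatorname{Aut}M$ consists of the automorphisms preserving $\omega$ and the set $\Sigma$.

(ii) The surface is *square-tiled* if the periods of $\omega$ on $H_1(M,\Sigma;\mathbb Z)$ lie in $\mathbb Z[i]$. Its *cylinders* are the components of the complement of the horizontal saddle connections joining points of $\Sigma$. A cylinder $C$ has circumference $w(C)$ and height $h(C)$.

We have $n=2g-1$ if $|\Sigma|=1$ and $n=2g$ if $|\Sigma|=2$. In both cases $\iota$ is unique. For $g\ge2$ these spaces are the hyperelliptic components of [KZ]. For $g=1$ they parametrize tori with one or two marked points.

**Definition 2.2.** A *half-tree* on a finite set $E$ is a pair of permutations $\sigma,\tau$ of $E$, with $\tau^2=1$, such that the following graph is a tree. Its vertices are the cycles of $\sigma$. Each $2$-cycle $(e\,e')$ of $\tau$ is an edge joining the cycles that contain $e$ and $e'$.

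The fixed points of $\tau$ are called *legs*. A *metric* is a $\tau$-invariant function $\ell:E\to\mathbb Z_{>0}$. For a cycle $C$ of $\sigma$ we put $w(C)=\sum_{e\in C}\ell(e)$.

Let $a=(a_w)_{w\ge1}$ be a complex sequence with $a_w=O(r^w)$ for some $0<r<1$. Define
$$F_n(a)=\frac1{n!}\sum_{(\sigma,\tau,\ell)}\ \prod_C a_{w(C)},\tag{2.3}$$
where the sum runs over the metric half-trees on $\{1,\dots,n\}$. It converges absolutely.

**Proposition 2.4** (compare [Lin])**.** *Let $|q|<1$, let $(b_H)_{H\ge1}$ be a bounded sequence, and put $a_w=w\sum_{H\ge1}b_Hq^{wH}$. Then, summing over the square-tiled surfaces in $\mathcal H_n$,*
$$\sum_M\frac{q^{\operatorname{area}(M)}}{|\operatorname{Aut}M|}\prod_Cb_{h(C)}=F_n(a).$$

*Proof.* Let $E$ be the set of horizontal saddle connections of $M$. The condition on the angles gives $|E|=n$. Their union has connected image in the sphere $M/\iota$, because $\Sigma/\iota$ is one point. So the complementary regions in the sphere are discs.

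Two cylinders exchanged by $\iota$ would give an annular region. Hence $\iota$ preserves every cylinder and acts on it as a half-turn.

Each $e\in E$ lies on the top of exactly one cylinder. Let $\sigma(e)$ be the next saddle connection to the right along this top, and let $\tau(e)=\iota(e)$. The cylinder above $e$ is then the cylinder below $\tau(e)$. The $2$-cycles of $\tau$ project to a bouquet of loops in the sphere. The graph of Definition 2.2 is dual to this bouquet, so it is a tree. The lengths of the saddle connections give a metric.

Conversely, take a metric half-tree. For each cycle $C$, choose a height $h\ge1$ and a twist $s\in\mathbb Z/w\mathbb Z$, where $w=w(C)$. Divide the top of $(\mathbb R/w\mathbb Z)\times[0,h]$ at integer points into segments $e^+$ of length $\ell(e)$, for $e\in C$ in cyclic order. Put
$$\iota(x,y)=(s-x,\,h-y),\qquad e^-=\iota(e^+),$$
and glue $e^+$ to $(\tau e)^-$ by a translation. The half-turns respect this gluing, so they define an involution of the resulting connected surface. Let $\Sigma$ be the set of endpoints of the segments.

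Suppose that there are $k$ cycles and $L$ legs. The quotient by $\iota$ is made of $k$ polygons, with the side $e$ glued to $\tau e$ and each leg folded in half. Because the graph is a tree, $\sigma\tau$ is an $n$-cycle, and so all corners of the polygons are identified. The Euler characteristic of the quotient is therefore
$$(1+L)-(k-1+L)+k=2 .$$
Thus the surface belongs to $\mathcal H_n$.

Finally, label the saddle connections by $1,\dots,n$. In each cylinder, place the left end of the top segment with the smallest label at $x=0$. The two constructions are then inverse bijections. The group $\operatorname{Aut}M$ acts freely on labellings, so $M$ gives $n!/|\operatorname{Aut}M|$ labelled surfaces. Summing over heights and twists gives the factor $a_{w(C)}$ for each $C$. ∎

## 3. The factorization identity

In this section we compute $F_n=F_n(a)$ for an arbitrary sequence $a$ as in (2.3).

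A half-tree is *rooted* if an element of $E$ is distinguished. Rooted half-trees have no nontrivial automorphisms. Hence
$$B=\sum_{n\ge1}nF_nt^n$$
is the sum of the weights $t^{|E|}\prod_Ca_{w(C)}$ over the isomorphism classes of rooted metric half-trees. Let $S_\ell/t$ be the part of this sum in which the root is a leg of length $\ell$, and put $T_\ell=t+S_\ell$.

Call a sequence $(S_\ell)_{\ell\ge1}$ in $t\,\mathbb C[[t]]$ *admissible* if $[t^n]S_\ell=O(r^\ell)$ for each $n$. The sequence just defined is admissible.

**Lemma 3.1.** *We have $t^2B=\sum_{\ell\ge1}T_\ell S_\ell$. Moreover, $(S_\ell)$ is the unique admissible solution of*
$$S_\ell=t^2a_\ell+\sum_{m\ge1}(t+S_m)\,S_{\ell+m}\qquad(\ell\ge1).\tag{3.2}$$

*Proof.* If the root is not a leg, cut its edge. This gives an ordered pair of half-trees rooted at legs of equal length. So
$$B=\sum_\ell S_\ell/t+\sum_\ell(S_\ell/t)^2,$$
which is the first claim.

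Now let the root be a leg of length $\ell$. Any other element of its cycle, of length $m$, is either a leg or half of an edge. In the first case it has weight $t$. In the second it has weight $S_m$, together with everything beyond it. Therefore
$$S_\ell=t^2\sum_{j\ge0}\ \sum_{m_1,\dots,m_j\ge1}a_{\ell+m_1+\dots+m_j}T_{m_1}\cdots T_{m_j}.$$
Separating the term $j=0$ and the factor $T_{m_1}$ gives (3.2).

The coefficient of $t^n$ on the right of (3.2) involves only lower coefficients of the $S_m$. This proves uniqueness. ∎

For any admissible sequence, put $S(x)=\sum_{\ell\ge1}S_\ell x^\ell$ and
$$Y(x)=1-\frac{tx}{1-x}-S(x).\tag{3.3}$$
The coefficients of $Y$ are holomorphic in $|x|<1/r$, apart from the pole at $x=1$.

**Lemma 3.4.** *For any admissible sequence, with $T_\ell=t+S_\ell$, and for $r<|x|<1/r$,*
$$Y(x)Y(1/x)=1+t+\sum_{\ell\ge1}T_\ell S_\ell-\frac{t^2x}{(1-x)^2}-\sum_{j\ge1}\Big(S_j-\sum_{m\ge1}T_mS_{j+m}\Big)(x^j+x^{-j}).$$

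*Proof.* We have $Y(1/x)=1+\frac t{1-x}-S(1/x)$. The terms of the product that do not contain $S$ add up to $1+t-t^2x/(1-x)^2$. The other terms add up to
$$-S(x)-S(1/x)+t\,\frac{xS(1/x)-S(x)}{1-x}+S(x)S(1/x).$$
Now use
$$\frac{x^{1-\ell}-x^\ell}{1-x}=\sum_{|j|<\ell}x^j$$
and collect the powers of $x$. ∎

Define
$$P(x)=\frac{x}{(1-x)^2}+\sum_{w\ge1}a_w(x^w+x^{-w}).$$
The two lemmas together give the factorization.

**Proposition 3.5.** *For the sequence $(S_\ell)$ that counts half-trees,*
$$Y(x)\,Y(1/x)=1+t+t^2B-t^2P(x).\tag{3.6}$$

We next extract $B$ from (3.6). The Laurent series $P(e^u)=u^{-2}+\cdots$ is even. Let $P(e^u)^{1/2}=u^{-1}+\cdots$ be its odd square root. Fix $1<\rho<1/r$, and for $m\ge1$ define
$$J_m=\begin{cases}\displaystyle\operatorname*{Res}_{u=0}P(e^u)^{m/2}\,du,& m\text{ odd},\\[3mm] \displaystyle\frac1{\pi i}\oint_{|x|=\rho}P(x)^{m/2}\,\frac{dx}x,& m\text{ even}.\end{cases}\tag{3.7}$$
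Note that $J_1=1$ and $J_2=0$.

**Theorem 3.8.** *For all $n\ge1$,*
$$F_n(a)=-\frac2{n^2}\,[\varepsilon^{n+2}]\exp\Big(-\frac n2\sum_{m\ge1}\frac{J_m}m\,\varepsilon^m\Big).$$

*Proof.* Define $\varepsilon=t+O(t^2)$ by $\varepsilon^{-2}=t^{-2}+t^{-1}+B$. Then (3.6) becomes
$$Y(x)Y(1/x)=(t/\varepsilon)^2\big(1-\varepsilon^2P(x)\big).\tag{3.9}$$
Take the formal logarithm and average over the circle $|x|=\rho$.

The coefficients of $\log Y(x)$ vanish at $x=0$, and their only pole in $|x|<1/r$ is at $x=1$. So $\log Y(1/x)$ has average $0$, while $\log Y(x)$ has average
$$z=\operatorname*{Res}_{u=0}\log Y(e^u)\,du .$$
It follows that
$$z=2\log(t/\varepsilon)-\sum_{m\text{ even}}\frac{J_m}m\,\varepsilon^m.\tag{3.10}$$

We now compute $z$ in a second way. The series $uY(e^u)\in\mathbb C[[u,t]]$ equals $u$ at $t=0$ and equals $t$ at $u=0$. By Weierstrass preparation,
$$uY(e^u)=(u+z_0)\,V(u,t),\qquad z_0=t+O(t^2),\qquad V\equiv1\pmod t .$$
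Hence $\log Y(e^u)=\log(1+z_0/u)+\log V$, and so $z=z_0$.

Put $x=e^u$ in (3.9), multiply by $u^2$, and substitute $u=-z$. The left side vanishes, so $\varepsilon^2P(e^z)=1$. Comparing leading terms gives $\varepsilon=P(e^z)^{-1/2}$. By Lagrange inversion,
$$z=\sum_{m\ge1}\frac{\varepsilon^m}m\operatorname*{Res}_{u=0}P(e^u)^{m/2}\,du=\sum_{m\text{ odd}}\frac{J_m}m\,\varepsilon^m .$$
Together with (3.10), this yields $2\log(t/\varepsilon)=\sum_{m\ge1}J_m\varepsilon^m/m$. Finally,
$$nF_n=[t^n]\,\varepsilon^{-2}=\frac1n\operatorname{Res}\,t^{-n}\,d(\varepsilon^{-2})=-\frac2n\,[\varepsilon^{n+2}]\,(t/\varepsilon)^{-n}.\qquad∎$$

## 4. The theta function formula

In this section we take $0<|q|<r<1$ and $a_w=wq^w/(1-q^w)$. Then $F_n=N_n(q)$ by Proposition 2.4, and differentiating the product for $\Theta$ gives $P(e^u)=\mathsf P(u)$.

We use the classical addition formula [WW, Ch. XX]
$$\mathsf P(z)-\mathsf P(u)=\frac{\Theta(u+z)\,\Theta(u-z)}{\Theta(u)^2\,\Theta(z)^2}.\tag{4.1}$$

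*Proof of Theorem 1.2.* Let $z=z(t)$ be the inverse series of $t=e^{z/2}\Theta(z)$, and set
$$\widetilde Y(x)=\frac{(xe^z;q)\,(qxe^{-z};q)}{(x;q)\,(qx;q)} .$$
We have $\widetilde Y(0)=1$ and $\widetilde Y\equiv1\pmod t$. The coefficients of $(1-x)\widetilde Y(x)$ are holomorphic in $|x|<1/|q|$, and
$$(1-x)\widetilde Y(x)\Big|_{x=1}=(1-e^z)\frac{(qe^z;q)(qe^{-z};q)}{(q;q)^2}=-t .$$
So $\widetilde Y$ has the form (3.3) for an admissible sequence $(\widetilde S_\ell)$.

By definition, $(e^u;q)(qe^{-u};q)=-e^{u/2}(q;q)^2\,\Theta(u)$. Using this and (4.1), we get for $x=e^u$
$$\widetilde Y(x)\widetilde Y(1/x)=e^z\,\frac{\Theta(u+z)\Theta(u-z)}{\Theta(u)^2}=t^2\,\mathsf P(z)-t^2P(x).\tag{4.2}$$
Comparison with Lemma 3.4 shows that $(\widetilde S_\ell)$ satisfies (3.2). By the uniqueness in Lemma 3.1, $\widetilde Y=Y$.

Now (3.6) and (4.2) give $t^2\,\mathsf P(z)=1+t+t^2B$, which is the first formula. The second follows from
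$$nN_n=\operatorname{Res}\,\mathsf P\,t^{-n-1}\,dt=\frac1n\operatorname{Res}\,t^{-n}\,d\mathsf P .\qquad∎$$

For even $k\ge2$, let $G_k=-B_k/2k+\sum_{d\ge1}\sigma_{k-1}(d)q^d$ be the Eisenstein series, where $B_k$ is the Bernoulli number.

**Corollary 4.3.** (i) *The series $N_n(q)$ is a sum of quasimodular forms for $SL_2(\mathbb Z)$ of weights at most $n+2$.*

(ii) *For every connected component of every stratum of Abelian differentials, the series counting square-tiled surfaces is a sum of quasimodular forms for $SL_2(\mathbb Z)$.*

*Proof.* We have $\Theta(z)=z\exp\big(-2\sum_kG_kz^k/k!\big)$. Hence the coefficient of $z^j$ in $z^{n+3}\,\mathsf P'\,\Theta^{-n}$ is quasimodular of weight $j$. Only the terms with $j\le n+2$ enter the residue, which proves (i).

By [KZ], every other component is a stratum, or its even or odd part, with a hyperelliptic component possibly removed. So (ii) follows from (i) and the quasimodularity of the series for strata [BO, EO1] and for their even and odd parts [EOP]. ∎

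For example, $n=3$ gives the known series for $\mathcal H(2)$:
$$N_3=\tfrac32G_2^2-\tfrac14G_4+\tfrac38G_2+\tfrac9{640}=3q^3+9q^4+27q^5+\cdots .$$

## 5. The volumes as leading terms

In this section we let $q\to1$ in Theorem 3.8, and show that only the term $J_{n+2}$ contributes to leading order.

Fix a bounded sequence $b=(b_H)$ of nonnegative numbers, and put
$$R_b(\xi)=\sum_{j\ne0}\frac{b_{|j|}}{(\xi+j)^2},\qquad I_{m,k}(b)=\frac1{\pi i}\int_{\operatorname{Re}\xi=1/2}R_b(\xi)^k\,\xi^{2k-m}\,d\xi$$
for $m\ge3$ and $0\le k\le m/2$. In the strip $|\operatorname{Re}\xi|\le1/2$ we have
$$\sum_{j\ne0}|\xi+j|^{-2}=O\big((1+|\xi|)^{-1}\big).\tag{5.1}$$
Since $m-k\ge2$, the integrand is $O(|\xi|^{-2})$ at infinity.

Let $q=e^{-\delta}$ with $\delta>0$, and take $a_w=v\,w\sum_Hb_Hq^{wH}$. By Proposition 2.4, the variable $v$ records the number of cylinders.

**Lemma 5.2.** *For $m\ge3$, $J_m$ is a polynomial in $v$ of degree at most $m/2$, and*
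$$\lim_{\delta\to0}\delta^{m-1}[v^k]J_m=\binom{m/2}k I_{m,k}(b)\qquad(0\le k\le m/2).$$

*Proof.* Put $\varsigma(u)=2\sinh(u/2)$. For $|\operatorname{Re}u|<\delta$,
$$P(e^u)=\varsigma(u)^{-2}+vA(u),\qquad A(u)=\sum_{j\ne0}b_{|j|}\,\varsigma(u+j\delta)^{-2}.$$
The coefficient of $v^k$ in $P(e^u)^{m/2}$ is $\binom{m/2}kA^k\varsigma^{2k-m}$. For $k>m/2$ it vanishes if $m$ is even, and has no pole at $u=0$ if $m$ is odd. This gives the bound on the degree.

For $|\operatorname{Im}u|\le\pi$ we have
$$|\varsigma(u)|\ge2|u|/\pi,\tag{5.3}$$
because $|\sinh(x+iy)|^2=\sinh^2x+\sin^2y$. Substitute $u=\delta\xi$. Then $\varsigma(\delta\xi)/\delta\to\xi$, and by (5.3), $\delta^2A(\delta\xi)\to R_b(\xi)$ locally uniformly in $|\operatorname{Re}\xi|<1$.

If $m$ is even, take $\rho=e^{\delta/2}$ in (3.7). The contour becomes $\operatorname{Re}\xi=1/2$, $|\operatorname{Im}\xi|\le\pi/\delta$. By (5.1) and (5.3), the rescaled integrand is $O(|\xi|^{-2})$ uniformly in $\delta$. The claim follows by dominated convergence.

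If $m$ is odd, compute the residue on the circle $|\xi|=1/2$. The limit is
$$\binom{m/2}k\operatorname*{Res}_{\xi=0}R_b(\xi)^k\xi^{2k-m}\,d\xi .$$
Deform the circle to the two lines $\operatorname{Re}\xi=\pm1/2$. They contribute equally because the integrand is odd, so the residue equals $I_{m,k}(b)$. ∎

Define $c_{n,k}(b)$ as in (1.3), giving each surface the additional weight $\prod_Cb_{h(C)}$.

**Proposition 5.4.** *The limit $c_{n,k}(b)$ exists. It vanishes for $k>n/2+1$, and for $1\le k\le n/2+1$,*
$$c_{n,k}(b)=\frac2{n(n+2)\,n!}\binom{n/2+1}kI_{n+2,k}(b).$$

*Proof.* By Lemma 5.2 and the values of $J_1$ and $J_2$, every coefficient of $J_m$ is $O(\delta^{1-m})$. So a product $J_{m_1}\cdots J_{m_s}$ with $\sum m_i=n+2$ is $O(\delta^{s-n-2})$. Theorem 3.8 therefore gives, coefficientwise in $v$,
$$F_n=\frac{J_{n+2}}{n(n+2)}+O(\delta^{-n}).$$

The series $[v^k]F_n$ has nonnegative coefficients in $q$. Karamata's Tauberian theorem [Fel, XIII.5] says that if $f_d\ge0$ and $\delta^{n+1}\sum_df_de^{-\delta d}\to V$, then
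$$D^{-n-1}\sum_{d\le D}f_d\to \frac V{(n+1)!}.$$
Applying it with Lemma 5.2 proves the proposition. ∎

*Proof of Theorem 1.4.* Take $b_H=1$ for all $H$ in Proposition 5.4. Then $R_b$ equals
$$R(\xi)=\frac{\pi^2}{\sin^2\pi\xi}-\frac1{\xi^2}.\qquad∎$$

We can sum over $k$ by the binomial theorem, applied under the residue at $\xi=0$ when $n$ is odd. The term $k=0$ is zero. Since $\sin\pi(\frac12+iy)=\cosh\pi y$, we obtain
$$\sum_kc_{n,k}=\frac{2\pi^{n+1}}{n(n+2)\,n!}\int_{\mathbb R}\frac{dy}{\cosh^{n+2}\pi y}
=\frac{(n-2)!!}{(n+2)!\,(n-1)!!}\cdot\begin{cases}2\pi^{2g},&n=2g-1,\\ 4\pi^{2g},&n=2g.\end{cases}\tag{5.5}$$
After labelling the zeros, these are the volumes found in [AEZ].

**Corollary 5.6.** (i) *For $\mathcal H^{\rm hyp}(2g-2)$ and $1\le k\le g$,*
$$c_{2g-1,k}=\frac{2^{k+1}}{(4g^2-1)\,(2g-1)!}\binom{g+1/2}k\sum_{\substack{j_1+\dots+j_k=g\\ j_i\ge1}}\ \prod_{i=1}^k(2j_i-1)\,\zeta(2j_i).$$

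(ii) *For $\mathcal H^{\rm hyp}(g-1,g-1)$, the number $c_{2g,k}$ is a rational linear combination of the numbers $\pi^{2i}\zeta(2g+1-2i)$ with $0\le i<\min(k,g)$, together with $\pi^{2g}$ when $k=g+1$.*

*Proof.* For (i), use the residue form of $I_{m,k}$ from the proof of Lemma 5.2 and the expansion
$$\xi^2R(\xi)=2\sum_{j\ge1}(2j-1)\zeta(2j)\xi^{2j}.$$

For (ii), expand $R^k$ by the binomial theorem. This leaves the integrals
$$\frac1{\pi i}\int_{\operatorname{Re}\xi=1/2}\Big(\frac\pi{\sin\pi\xi}\Big)^{2j}\xi^{2j-2g-2}\,d\xi,\qquad0\le j\le k .$$
For $j\le g$, move the line to $+\infty$ through the half-integers. The residue at a positive integer $H$ is a combination of the numbers $\pi^{2i}H^{2i-2g-1}$ with $0\le i<j$, with rational coefficients independent of $H$. Summing over $H$ gives the stated zeta values. For $j=g+1$, the integral is a rational multiple of $\pi^{2g}$, as in (5.5). ∎

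## 6. The large genus limit

In this section we write the law of $K$ as a binomial weight times a ratio of two integrals, and estimate both factors.

*Proof of Theorem 1.5.* (i) Put $\gamma=n/2+1$ and
$$\varphi(y)=\frac{R(\frac12+iy)}{R(\frac12)},\qquad\psi(y)=\frac1{1+2iy}.$$
Since $R(\frac12)=\pi^2-4=\alpha\pi^2$, Theorem 1.4 and (5.5) give
$$\operatorname{Prob}(K=k)=\binom\gamma k\alpha^k(1-\alpha)^{\gamma-k}\cdot\frac{\int_{\mathbb R}\varphi(y)^k\,\psi(y)^{2\gamma-2k}\,dy}{\int_{\mathbb R}\cosh^{-2\gamma}(\pi y)\,dy}.\tag{6.1}$$
As $\gamma=g+O(1)$, we may write $k=\alpha\gamma+\theta\sqrt\gamma$ with $\theta$ bounded. All estimates below are uniform in $\theta$.

By Stirling's formula,
$$\binom\gamma k\alpha^k(1-\alpha)^{\gamma-k}\sim\frac{1}{\sqrt{2\pi\gamma\,\alpha(1-\alpha)}}\exp\Big(-\frac{\theta^2}{2\alpha(1-\alpha)}\Big).\tag{6.2}$$

For the integrals, we use $R'(\frac12)=16$ and $R''(\frac12)=2\pi^4-96$. They give
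$$\alpha\log\varphi+2(1-\alpha)\log\psi=-\frac s2y^2+O(y^3),\qquad\log\varphi-2\log\psi=\frac{4i}\alpha\,y+O(y^2),$$
where
$$s=2\pi^2-\frac{16(1-\alpha)}\alpha>0 .$$
Replace $y$ by $y/\sqrt\gamma$. For each fixed $y$, the integrand in the numerator of (6.1) becomes
$$\exp\big(4i\theta y/\alpha-sy^2/2\big)+o(1).$$

The series $R(\xi)=\sum_{j\ne0}(\xi+j)^{-2}$ shows that $|\varphi|\le1$. For large $\gamma$ we have $\gamma-k\ge\max(1,\gamma/4)$. So the integrand is bounded by
$$(1+4y^2/\gamma)^{-(\gamma-k)}\le(1+y^2)^{-1}.$$
By dominated convergence, the numerator is asymptotic to
$$\sqrt{\frac{2\pi}{\gamma s}}\,\exp\Big(-\frac{8\theta^2}{\alpha^2s}\Big).\tag{6.3}$$
In the same way, the denominator is asymptotic to $(\pi\gamma)^{-1/2}$.

Finally, we have
$$\frac{\alpha(1-\alpha)\,s}{2\pi^2}=\beta,\qquad\frac1{\alpha(1-\alpha)}+\frac{16}{\alpha^2s}=\frac1\beta .$$
Substituting (6.2) and (6.3) into (6.1) gives the local estimate. The limiting density has total mass one, so convergence in law follows by summing over $k$.

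(ii) Fix $H$ and put $r_H(\xi)=(H-\xi)^{-2}+(H+\xi)^{-2}$. In Proposition 5.4, take $b_H=1+\eta$ with $\eta\ge0$, and let all other terms of $b$ equal $1$. Then $R_b=R+\eta\,r_H$.

For fixed $k$, the weighted counts are polynomials in $\eta$ of degree at most $k$, so they converge coefficientwise. This proves that the joint law of $(K,K_H)$ exists. It also gives
$$\mathbb E\Big[\binom{K_H}j\,\Big|\,K=k\Big]=\binom kj\,\frac{\int r_H^{\,j}\,R^{k-j}\,\xi^{2k-2\gamma}\,d\xi}{\int R^k\,\xi^{2k-2\gamma}\,d\xi},$$
with both integrals over $\operatorname{Re}\xi=1/2$.

On this line $|r_H|\le r_H(\frac12)$. By the argument that led to (6.3), the ratio of integrals tends to $\big(r_H(\frac12)/R(\frac12)\big)^j$, uniformly for bounded $\theta$. The cases $j=1,2$, Chebyshev's inequality and part (i) now show that
$$\frac{K_H}g\longrightarrow\alpha\,\frac{r_H(\frac12)}{R(\frac12)}=\frac{r_H(\frac12)}{\pi^2}$$
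in probability. This is the stated limit. ∎
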